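\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\GK}{GKdim}

\title{Transcendence degree of subfields of division algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the following theorem, conjectured by Small and first proved by Bell. If $A$ is a finitely generated Ore domain over a field and $A$ satisfies no polynomial identity, then each commutative subalgebra of its quotient division algebra has Gelfand-Kirillov dimension at most $\GK(A)-1$. The proof is a direct dimension count, based on Petridis's argument for Pl\"unnecke's inequality. It uses no noncommutative transcendence degree and no isoperimetric inequality.
\end{abstract}
\maketitle

\section{Introduction}

The transcendence degree of a finitely generated commutative domain can be read off from its growth. For a noncommutative domain, one can ask to what extent growth still controls the transcendence degrees of the subfields of its quotient division algebra. Growth is measured by the \emph{Gelfand-Kirillov dimension} (GK dimension). If an algebra $A$ over a field $k$ is generated by a finite-dimensional subspace $V$ containing $1$, this is the number
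\[ \GK(A) \ = \ \limsup_{n\to\infty}\frac{\log \dim_k (V^n)}{\log n}, \]
which does not depend on $V$. For an arbitrary algebra one takes the supremum over its finitely generated subalgebras.

Let $A$ be an Ore domain with quotient division algebra $D$. By means of his lower transcendence degree ${\rm Ld}$, Zhang \cite[Corollary 0.8]{Z} proved that commutative subalgebras of $D$ have GK dimension at most $\GK(A)$. Small conjectured that the bound drops by one in the absence of a polynomial identity \cite[Conjecture 8.1]{Z}. Bell treated the case $\GK(A)<3$ in \cite{B1} and the general case in \cite[Theorem 1.1]{B2}. We give a new proof of his theorem.

\begin{thm}\label{thm: main}
Let $k$ be a field, let $A$ be an Ore domain that is finitely generated as a $k$-algebra, and let $D$ be its quotient division algebra. Suppose that $A$ satisfies no polynomial identity. Then each commutative subalgebra $K$ of $D$ satisfies
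\[ \GK(K) \ \le \ \GK(A)-1. \]
\end{thm}

The proof in \cite{B2} introduces a two-sided variant ${\rm Ld}^*$ of Zhang's invariant and bounds it by GK dimension. It then constructs a special decomposition of an arbitrary finite-dimensional subspace of $D$, derives a left and a right boundary estimate from the decomposition, and balances the two. It also relies on Zhang's isoperimetric theorem that ${\rm Ld}$ agrees with transcendence degree on fields.

We use none of these steps. Let $T$ be spanned by $1$ and $d$ algebraically independent elements of $K$. It is easy to see that for every nonzero $x\in D$ the space $T^nxV^n$ has dimension at least $n^{d+1}/d!$. If $T\subseteq V$, then taking $x=1$ already proves the theorem. The difficulty lies in the denominators: we can arrange that $bT\subseteq V$ for some $b\neq 0$, but this gives no useful common denominator for $T^n$. It does show that \emph{one} multiplication by $T$ barely enlarges a suitable power of $V$. Since the elements of $T$ commute, Pl\"unnecke's inequality turns this into a bound for $n$ multiplications, and so bounds $\dim_k(T^nxV^n)$ from above for a suitable $x$. Comparing the two bounds gives
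\begin{equation}\label{eq: main}
n^{d+1}\,\dim_k(V^n) \ \le \ d!\,\dim_k(V^{2n})\,\dim_k(V^{3n}) \qquad\text{for all } n\ge 1,
\end{equation}
and the theorem follows on taking logarithms.

The form of Pl\"unnecke's inequality that we need, Lemma \ref{lem: upper}, is a small variation on a result of Petridis \cite[Proposition 2.1 and Theorem 3.1]{P}, which Lecouvey \cite[Section 3]{L} carried over to subspaces of division rings. We prove it in full, using the submodular function from Hamidoune's method as presented by Tao \cite{T}. The devices of choosing a power of $V$ at which growth is slow, and of multiplying two independent families, appear in \cite[Section 2]{B1}, which builds on ideas of Smoktunowicz. Our contribution is the use of Pl\"unnecke's inequality to avoid clearing the denominators of $T^n$.

Section \ref{sec: def} fixes notation and states the two textbook facts that we use. Section \ref{sec: est} contains the two estimates and the proof of Theorem \ref{thm: main}, and Section \ref{sec: rem} contains some remarks.

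\section{Definitions}\label{sec: def}

Subspaces and dimensions are taken over $k$ unless we say otherwise. Given subspaces $Y$ and $Z$ of a $k$-algebra, $YZ$ denotes the span of all products $yz$ with $y\in Y$ and $z\in Z$, and $Y^0=k$. A \emph{frame} of an algebra is a finite-dimensional generating subspace that contains $1$.

We use the following standard facts.
\begin{enumerate}
\item[(a)] The GK dimension of a field extension of $k$ equals its transcendence degree, that is, the supremum of the sizes of its finite algebraically independent subsets \cite[Chapter 4]{KL}.
\item[(b)] The ring $M_r(K)$ of $r\times r$ matrices over a field $K$ satisfies a polynomial identity, for instance the standard identity of degree $r^2+1$.
\end{enumerate}

\section{Estimates}\label{sec: est}

We begin with the estimate that will give the upper bound.

\begin{lem}\label{lem: upper}
Let $D$ be a division algebra over $k$ and let $K\supseteq k$ be a subfield of $D$. Let $T\subseteq K$ and $W\subseteq D$ be nonzero finite-dimensional subspaces, and let $\lambda$ be a real number with $\dim(TW)\le\lambda\dim(W)$. Then $W$ has a nonzero subspace $X$ such that
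\[ \dim(T^nXU) \ \le \ \lambda^n\dim(XU) \]
for every $n\ge 0$ and every finite-dimensional subspace $U$ of $D$.
\end{lem}

\begin{proof}
For a finite-dimensional subspace $Y$ of $D$, put $\delta(Y)=\dim(TY)-\lambda\dim(Y)$. We have $T(Y+Z)=TY+TZ$ and $T(Y\cap Z)\subseteq TY\cap TZ$, so the formula for the dimension of a sum gives
\begin{equation}\label{eq: sub}
\delta(Y+Z) \ \le \ \delta(Y)+\delta(Z)-\delta(Y\cap Z).
\end{equation}
Since $\delta(W)\le 0$, we may choose a nonzero subspace $X\subseteq W$ of least dimension with $\delta(X)\le 0$. Then $\delta\ge 0$ on the proper subspaces of $X$, so $X$ minimizes $\delta$ among its own subspaces.

If $s\in K$ and $u\in D$ are nonzero, then $y\mapsto syu$ is a $k$-linear bijection of $D$. It preserves $\delta$, because $s$ commutes with $T$. Thus $Z=sXu$ also minimizes $\delta$ among its own subspaces. In particular $\delta(Z)\le\delta(Y\cap Z)$, and (\ref{eq: sub}) yields
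\[ \delta(Y+sXu) \ \le \ \delta(Y) \qquad\text{for every } Y. \]
The space $T^iXU$ is the sum of the finitely many spaces $sXu$ with $s$ in a basis of $T^i$ and $u$ in a basis of $U$. Adding them one at a time, we get $\delta(T^iXU)\le\delta(0)=0$. This says that $\dim(T^{i+1}XU)\le\lambda\dim(T^iXU)$ for all $i\ge 0$, and the lemma follows by induction.
\end{proof}

The lower bound comes from the usual ascending chain argument.

\begin{lem}\label{lem: lower}
Let $D$ be a division algebra over $k$ and let $K\supseteq k$ be a subfield of $D$. Let $V$ be a frame of a subalgebra $A$ of $D$ that satisfies no polynomial identity. Then for every nonzero $x\in D$ and every $n\ge 0$, the space $xV^n$ contains $n+1$ elements that are left linearly independent over $K$.
\end{lem}

\begin{proof}
It suffices to show that the chain $Kx\subseteq KxV\subseteq KxV^2\subseteq\cdots$ of nonzero finite-dimensional left $K$-vector spaces is strictly increasing. If it is not, then some term $M$ satisfies $MV=M$, and hence $MA=M$. Right multiplication by an element of $A$ is then a $K$-linear endomorphism of $M$, and this action is faithful because $D$ is a domain. So $A$ embeds in $M_r(K)$ with $r=\dim_K(M)$, which is impossible by (b).
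\end{proof}

We now compare the two estimates.

\begin{proof}[Proof of Theorem \ref{thm: main}]
We may suppose that $e=\GK(A)$ is finite and, after passing to its field of fractions in $D$, that $K$ is a field containing $k$. Replacing $A$ and $D$ by their opposite rings if necessary, we may also suppose that $A$ is left Ore. Let $t_1,\ldots,t_d\in K$ be algebraically independent over $k$, where $d\ge 0$. By (a), we must show that $d+1\le e$.

Let $T=k+kt_1+\cdots+kt_d$. Choose a common left denominator for the $t_i$, that is, a nonzero $b\in A$ with $bT\subseteq A$. Let $V$ be a frame of $A$ that contains $bT$, and write $f(j)=\dim(V^j)$. Then
\[ \dim(TV^j) \ = \ \dim(bTV^j) \ \le \ f(j+1) \qquad\text{for all } j\ge 0. \]

Fix $n\ge 1$ and let $\lambda=(f(2n)/f(n))^{1/n}$. The $n$ ratios $f(j+1)/f(j)$ with $n\le j<2n$ have product $\lambda^n$, so one of them is at most $\lambda$. For this $j$ we have $\dim(TV^j)\le\lambda\dim(V^j)$. Lemma \ref{lem: upper}, with $W=V^j$ and $U=V^n$, gives a nonzero subspace $X\subseteq V^j\subseteq V^{2n}$ such that
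\[ \dim(T^nXV^n) \ \le \ \lambda^n\dim(XV^n) \ \le \ \frac{f(2n)}{f(n)}\,f(3n). \]

On the other hand, Lemma \ref{lem: lower}, applied to any nonzero $x\in X$, gives $y_0,\ldots,y_n\in XV^n$ that are left linearly independent over $K$. Since $T^n\subseteq K$, the sum $T^ny_0+\cdots+T^ny_n$ is direct. The monomials of degree at most $n$ in $t_1,\ldots,t_d$ form a basis of $T^n$, and so
\[ \dim(T^nXV^n) \ \ge \ (n+1)\binom{n+d}{d} \ \ge \ \frac{n^{d+1}}{d!}. \]

Hence $n^{d+1}f(n)\le d!\,f(2n)f(3n)$ for every $n\ge 1$, which is (\ref{eq: main}). Taking logarithms, dividing by $\log n$, and passing to the limit superior, we obtain $(d+1)+e\le e+e$. As $e$ is finite, $d+1\le e$.
\end{proof}

\section{Concluding remarks and questions}\label{sec: rem}

The bound in Theorem \ref{thm: main} is attained. In characteristic zero, the polynomial ring in $m$ central variables over the first Weyl algebra is a noetherian domain of GK dimension $m+2$ that satisfies no polynomial identity, and it contains a commutative polynomial ring in $m+1$ variables.

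The hypothesis on polynomial identities enters only through Lemma \ref{lem: lower}, and a better estimate there gives a better conclusion. Let $K\supseteq k$ be a subfield of $D$. Suppose that for some frame $V$ of $A$ there are constants $c,\gamma>0$ with $\dim_K(KxV^n)\ge cn^{\gamma}$ for all nonzero $x\in A$ and all $n\ge1$. This condition persists when $V$ is enlarged, so the proof above gives $\GK(K)\le\GK(A)-\gamma$.

Bell's method also applies to noncommutative division subalgebras $E$ of a finitely generated division algebra $D$: he obtains ${\rm Ld}^*(D)\ge{\rm Ld}(E)+1$ when $D$ has infinite left dimension over $E$ \cite[Theorem 4.6]{B2}. Our argument bypasses this statement and does not reprove it, since the iteration in Lemma \ref{lem: upper} needs the elements of $T$ to commute. Is there a substitute for that lemma when $T$ is an arbitrary finite-dimensional subspace of $D$? One would like a version strong enough to bound the length of chains of division subalgebras, as in \cite[Conjecture 8.4]{Z}.

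\end{document}
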